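\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bids}{\mathbf{b}}
\newcommand{\rbids}{\tilde{\mathbf{b}}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vz}{\mathbf{z}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\loose}{loose}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\E}{E}

\begin{document}

\title{Polynomial-Time Derandomization of Auctions via\\
Linking, Sidon Sets, and Bitwise Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

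\section{Introduction}

Two methods are known for turning an arbitrary randomized auction for a
digital good into a deterministic auction with comparable revenue.  Both fix
the prices for all bid vectors at once, and neither runs in polynomial time.
Whether an efficient method exists has been open since the first of them was
found by Aggarwal, Fiat, Goldberg, Hartline, Immorlica, and Sudan
\cite{AFGHIS} in 2005.  We give such a method.

A truthful auction for a digital good offers each bidder a price that is
computed from the other bids.  Different bidders are therefore priced from
different data, and a bid vector can be arranged so that the natural price is
wrong for everyone simultaneously.  For this reason no deterministic auction
that treats the bidders symmetrically approximates the revenue of the best
single price \cite{GHKSW}.  The usual remedy is randomization.  The discovery
of \cite{AFGHIS} is that the identities of the bidders can take the place of
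the coins.

Their derandomization keeps a quarter of the expected revenue, less $2h$, where
$h$ is the highest bid.  It solves a flow problem of exponential size whose
vertices are the vectors of bids rounded to powers of two.  The second method,
of Ben-Zwi, Newman, and Wolfovitz \cite{BNW}, applies the Lov\'asz local lemma
to exponentially many events.  For $n$ bids in $\{1,\ldots,h\}$ it loses no
constant factor but an additive $O(h\sqrt{n\ln hn})$.  Efficient deterministic
auctions have been obtained only by exploiting the structure of one particular
randomized auction \cite{AFGHIS,BN}.

As in \cite{AFGHIS}, we pass to a game in which every bidder guesses her own
rounded bid.  We then round the guessing probabilities one binary digit at a
time.  Removing a digit amounts to orienting a graph on all bid vectors so that
no vertex has many more outgoing than incoming edges.  The graph is
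exponentially large, and the auction being derandomized can make it almost any
subgraph of a Hamming graph.  We show that the direction of an edge can
nonetheless be found from a small part of the graph.  Edges are {\em linked} in
pairs, and the two bidders of a link agree on a {\em base}, a bid vector in
which both of their bids have been lowered.  The links with a common base split
into small clusters, and each cluster is balanced separately.

Two difficulties arise.  The first is that a vertex may lose one unit in every
cluster it meets, so it must meet far fewer clusters than there are bidders.
When an edge joins two very different bids, linking bidders of nearby rank
achieves this.  When the two bids are comparable, we allow only those bases
whose checksum lies in a Sidon set.  Such bases are rare, yet there are enough
of them to link nearly all edges of any graph.  The second difficulty is to
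keep the additive loss at $O(h)$ although $\log n$ price levels matter.  Two
rounds of linking shrink the number of levels so far that the remaining edges
can be treated exhaustively.

For every $\eps>0$ and every randomized truthful auction $\A$, our
deterministic auction has revenue at least
\[
  \left(\tfrac12-\eps\right)\A(\rbids)-8h
\]
on every bid vector $\bids$, where $\A(\rbids)$ is the expected revenue of $\A$
on the bids rounded down to powers of two.  It uses $\A$ only through
$2^{\poly(1/\eps)}n^{o(1)}$ evaluations of expected payments per bidder.  It
needs no random seed, advice, or hardness assumption.  We also prove that the
rounding of the bids cannot be dropped from a guarantee of this form, however
much time is allowed.  We do not know whether the factor $\frac12$ can be
brought close to $1$ in polynomial time.

\paragraph{Related Work.}
The reduction from auctions to guessing is due to Aggarwal et
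al.~\cite{AFGHIS}.  That we obtain nearly $\frac12$ where they state $\frac14$
is only a matter of accounting in this reduction; what is new is the running
time.  Explicit strategies for a specific two-color guessing game were given by
Doerr \cite{D} and by Ben-Zwi and Wolfovitz \cite{BW}, and the latter was
applied to auctions with two bid values by Ben-Zwi and Newman \cite{BN}.  Our
checksum resembles their sum of the indices of the high bidders.  Making two
bidders agree through data that contains neither of their bids is the
cross-checking technique of Ha and Hartline \cite{HH}.  Rounding digit by digit
is classical in discrepancy theory \cite{LSV}.  Balanced orientations of
general graphs are studied in distributed computing under the name degree
splitting; see Maus, Nolin, and Schager \cite{MNS}.  The deterministic
algorithms there explore to a radius that grows with the logarithm of the
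number of vertices, which is too far in a graph of exponential size.

\paragraph{Organization.}
Section~\ref{sec:prelim} defines the model, the guessing game, and the graphs
to be oriented.  Section~\ref{sec:necessity}, on which nothing later depends,
shows that the bids must be rounded.  Section~\ref{sec:link} introduces
linking, and Section~\ref{sec:orient} uses it to construct balanced
orientations.  Section~\ref{sec:round} rounds guessing strategies.
Section~\ref{sec:auction} assembles the auction and proves its guarantee.

\section{Preliminaries}
\label{sec:prelim}

This section fixes the auction model and the two combinatorial objects that we
work with.  Logarithms are to base two.  To {\em cut} a set $S$ of bidders into
groups of size $g$ is to list $S$ by increasing index and split the list into
consecutive groups of $g$, the last possibly smaller.  This gives at most
$|S|/g+1$ groups.

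\paragraph{Model.}
There are $n\ge2$ bidders with positive bids $\bids=(b_1,\ldots,b_n)$, and
supply is unlimited.  An auction offers bidder $i$ a price
$P_i(\bids_{-i})\in[0,\infty]$ that does not depend on $b_i$.  She buys at this
price if it is at most $b_i$.  Such auctions are truthful, and up to the
treatment of ties every truthful auction has this form \cite{GHKSW}.  In a
randomized auction the prices are random variables; this also covers auctions
that are truthful in expectation \cite{MV}.  For an auction $\A$ we write
$R_i(\bids)$ for the expected payment of bidder $i$, and
$\A(\bids)=\sum_iR_i(\bids)$ for the expected revenue.

\paragraph{Derandomization.}
Let $h=\max_ib_i$, and let $\rbids$ be the vector with entries
$2^{\lfloor\log b_i\rfloor}$.  We are given $\A$ as an oracle that returns the
rational number $R_i(\cdot)$ at any vector of powers of two.  (Approximate
values suffice; see Corollary~\ref{cor:main}.  If $\A$ is defined only on a
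range of bids, we set $R_i=0$ outside that range.)  We seek an auction $\D$
whose prices are computed by a deterministic algorithm with this oracle, and
for which $\D(\bids)\ge\Omega(\A(\rbids))-O(h)$ for every $\bids$.

\paragraph{Guessing.}
A {\em profile} $\vd$ gives each bidder a {\em color} $d_i\in\{0,1,2,\ldots\}$.
Color $k$ is worth $2^{-k}$, so small colors stand for high bids.  Let
$n_k(\vd)$ be the number of bidders of color $k$, and let
\[
  W_\ell(\vd)=\sum\nolimits_{k<\ell}2^{-k}\,n_k(\vd).
\]
A {\em view} is a pair $(i,\vd_{-i})$.  Only colors below a parameter $L\ge1$
can be guessed.

\begin{definition}[strategy]
A {\em strategy} $x$ assigns to every view nonnegative numbers
$x_k(i,\vd_{-i})$ that vanish for $k\ge L$ and have sum at most $1$.  It is
{\em deterministic} if in every view one of these numbers equals $1$.  Its
{\em value} on $\vd$ is
\[
  V_x(\vd)=\sum\nolimits_i2^{-d_i}\,x_{d_i}(i,\vd_{-i}).
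\]
\end{definition}

\paragraph{Exchange graphs.}
Moving probability between two colors of a view helps one profile and hurts
another.  The following graph records a collection of such moves.

\begin{definition}[exchange graph]
An {\em exchange graph on $\ell$ colors} specifies, for every view
$(i,\vd_{-i})$, a set of disjoint pairs of colors $k<k'<\ell$.  Its {\em nodes}
are the pairs (profile, color).  Each specified pair of colors is an {\em edge}
with {\em mover} $i$, {\em high color} $k$, and {\em low color} $k'$.  The edge
joins its {\em high node} $((k,\vd_{-i}),k)$ to its {\em low node}
$((k',\vd_{-i}),k')$.
\end{definition}

The edges at a node $(\vd,k)$ have distinct movers, and all of these movers
have color $k$ in $\vd$.  Given an orientation, let $\exc(\vd,k)$ be the
outdegree minus the indegree of this node.  The {\em deficit} of a profile is
\[
  \Def(\vd)=\sum\nolimits_k2^{-k}\exc(\vd,k).
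\]
If the edges are split into subgraphs that are oriented separately, then the
deficits add.

A {\em probe} reveals the pairs specified for one view.  An orientation has
{\em cost} $Q$ if a deterministic algorithm, given any edge, finds its
direction with at most $Q$ probes and $nQ^{O(1)}$ further arithmetic steps.

We will use one standard fact.  It is proved by joining a new node to all nodes
of odd degree and following Euler tours.

\begin{lemma}
\label{lem:euler}
Every finite multigraph has an orientation, computable in polynomial time, in
which outdegree and indegree differ by at most one at every node.
\end{lemma}

We fix a deterministic algorithm for this task that begins by sorting its
input.  Its output, the {\em Euler orientation}, depends only on the multigraph
and not on the order in which the edges were discovered.

\section{Necessity of Rounded Bids}
\label{sec:necessity}

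It would be natural to compare with $\A(\bids)$ in place of $\A(\rbids)$.  This
is impossible, because the low-order digits of the other bids can carry a hint
that only a randomized auction is able to use.  The proof rests on the
structural Ramsey theorem.  In its statement, structures are finite and
linearly ordered, they share a finite relational language, and a {\em copy} is
an induced substructure that is isomorphic by an order-preserving map.

\begin{lemma}[Abramson and Harrington \cite{AH}; Ne\v{s}et\v{r}il and R\"odl
\cite{NR}]
\label{lem:ramsey}
For all structures $S$ and $B$ and every integer $r$ there is a structure $C$
with the following property.  Whenever the copies of $S$ in $C$ are divided
into $r$ classes, some copy of $B$ in $C$ has all its copies of $S$ in one
class.
\end{lemma}

Applying the lemma repeatedly gives one $C$, and one copy of $B$, that work for
finitely many structures $S$ simultaneously.

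\begin{theorem}
\label{thm:necessity}
For every $n\ge3$ there is a randomized auction $\A$ such that every
deterministic auction $\D$ has a bid vector $\bids$ with
$\D(\bids)+h\le\frac{12}{\log n}\,\A(\bids)$.
\end{theorem}

\begin{proof}
Let $q=\lfloor\log n\rfloor$.  A {\em level} is a number in
$\{0,\ldots,q-1\}$, and a {\em hint} is a set of one or two levels.  The
language has an $(n-1)$-ary relation $E_{i,\lambda}$ for each bidder $i$ and
hint $\lambda$.  Let $S_{i,\lambda}$ consist of $n-1$ points whose increasing
tuple lies in $E_{i,\lambda}$, with no other relations.  Let $B$ be the
disjoint union, over all sequences of hints $(\lambda_1,\ldots,\lambda_n)$, of
a chain $\tau_1<\cdots<\tau_n$ whose only relations are
$\tau_{-i}\in E_{i,\lambda_i}$ for $i=1,\ldots,n$.  Then $\tau_{-i}$ is a copy
of $S_{i,\lambda_i}$.  Take $C$ from Lemma~\ref{lem:ramsey} for $B$, all the
$S_{i,\lambda}$, and $r=(q+1)^{q^{n-1}}$.  Number its points $0,\ldots,N-1$.

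The bid with level $c$ and {\em tag} $\tau\in C$ is $2^c(1+\tau/N)$.  To price
bidder $i$, auction $\A$ reads the tags of the other bids.  If their tuple lies
in $E_{i,\lambda}$ for exactly one $\lambda$, it offers $2^c$ for a uniformly
random $c\in\lambda$.  In all other cases it offers $\infty$.

Now fix $\D$.  The {\em grade} of a price is the least level $c$ for which the
price is below $2^{c+1}$, or $q$ if there is none.  A copy of $S_{i,\lambda}$
supplies tags, in increasing order, to the bidders other than $i$.  Classify
the copy by the function that maps their levels $\vc_{-i}$ to the grade of the
price that $\D$ offers $i$.  There are at most $r$ such functions.  Hence there
is a copy of $B$ within which this grade is a function
$\gamma_i(\vc_{-i},\lambda)$ of the levels and the hint alone.

Fix $i$ and $\vc_{-i}$.  Call a level $c$ {\em safe} if
$\gamma_i(\vc_{-i},\lambda)\le c$ for all hints $\lambda\ni c$, and let $c^*$
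be the least safe level, if there is one.  If $c_i$ is not safe, choose
$\lambda_i\ni c_i$ with $\gamma_i(\vc_{-i},\lambda_i)>c_i$.  If $c_i$ is safe,
choose $\lambda_i=\{c^*,c_i\}$.  Let $\bids(\vc)$ have levels $\vc$ and the
tags of the chain for $(\lambda_1,\ldots,\lambda_n)$ in our copy of $B$.  On
these bids, bidder $i$ pays $\D$ nothing in the first case and at most
$2^{c^*+1}$ in the second.  In both cases she pays $\A$ at least $2^{c_i}/2$ in
expectation.

Draw the levels independently with $\Pr[c_i\ge c]=2^{-c}$ for $0\le c<q$.
Given $\vc_{-i}$, the expected payment of $i$ to $\D$ is at most
$2^{c^*+1}\Pr[c_i\ge c^*]=2$, or zero if no level is safe.  Since
$h\le2^q\le n$, we get $\E[\D(\bids(\vc))+h]\le3n$.  On the other hand
$\E[2^{c_i}]=(q+1)/2$, so $\E[\A(\bids(\vc))]\ge n(q+1)/4\ge(n\log n)/4$.  Some
$\vc$ therefore satisfies the claim.
\end{proof}

\section{Linking}
\label{sec:link}

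A component of an exchange graph can be exponentially large, so we cannot apply
Lemma~\ref{lem:euler} to it.  We could apply the lemma to small pieces, but a
node may then lose one unit for each piece it touches.  Linking avoids this
loss at the high nodes.  The pieces can then be chosen to suit the low nodes.

\begin{definition}[linking]
A {\em link} is a pair of edges with the same high node.  A {\em linking} is a
family of disjoint links, each with a label, in which every label occurs
finitely often.  Edges in no link are {\em loose}.  The links with a given
label form a {\em cluster}, which we regard as a multigraph in which each link
joins the low nodes of its two edges.
\end{definition}

A linking induces an orientation as follows.
\begin{enumerate}
\item Direct each loose edge from its high node to its low node.
\item Give each cluster its Euler orientation.
\item Replace each directed link by the directed path formed by its two edges.
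\end{enumerate}
Let $\loose(\vd,k)$ be the number of loose edges with high node $(\vd,k)$.  Let
$\cl(\vd,k)$ be the number of clusters that contain a link with $(\vd,k)$ as a
low node.

\begin{lemma}
\label{lem:link}
The induced orientation satisfies $\exc(\vd,k)\le\loose(\vd,k)+\cl(\vd,k)$ at
every node.
\end{lemma}

\begin{proof}
A link enters its high node once and leaves it once, so it contributes nothing
there.  A loose edge contributes $1$ at its high node and $-1$ at its low node.
By Lemma~\ref{lem:euler}, the links of one cluster together contribute at most
$1$ at each of their low nodes.
\end{proof}

Our labels are built from a profile on which the two movers of a link agree.

\begin{definition}[base]
Consider a link with high node $(\vu,k)$ and movers $i$ and $j$.  Its
{\em base} $\vz$ is obtained from $\vu$ by giving each of $i$ and $j$ the low
color of her own edge.
\end{definition}

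Two properties follow directly from the definition.
\begin{enumerate}
\item[(B1)] A link is determined by $\vz$, $k$, and $\{i,j\}$.  Indeed, $\vu$
  is $\vz$ with $i$ and $j$ recolored $k$, and the low colors are $z_i$ and
  $z_j$.
\item[(B2)] If $(\vd,k')$ is the low node of the edge with mover $i$, then
  $d_i=k'$, $d_j=k$, and $\vz$ differs from $\vd$ only at $j$.
\end{enumerate}
Property (B1) will let us list a cluster quickly.  Property (B2) will bound the
number of clusters at a node.

\section{Balanced Orientations}
\label{sec:orient}

We now orient an arbitrary exchange graph with small cost and small deficit.
The first two lemmas that give orientations dispose of all edges except those
among logarithmically many colors.  The third handles graphs with very few
colors.

Until Lemma~\ref{lem:few} we consider exchange graphs on $\ell$ colors together
with a parameter $M=2^m\ge4\ell$, where $m$ is an integer.  An edge with colors
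$k<k'$ is {\em long} if $k'-k\ge2m$, and {\em short} otherwise.  When the
profile $\vd$ is clear we write $n_k=n_k(\vd)$ and $W=W_\ell(\vd)$.

\begin{lemma}
\label{lem:long}
If all edges are long, there is an orientation of cost $M^{O(1)}$ with
$\Def(\vd)\le3W_\ell(\vd)/M+2$ for every $\vd$.
\end{lemma}

\begin{proof}
At each node $(\vu,k)$, cut the bidders of color $k$ in $\vu$ into
{\em blocks} of size $M$.  For each block, take the edges with high node
$(\vu,k)$ and mover in the block, order them by mover, and link them
consecutively.  At most one edge per block is loose.  The two edges of a link
may have different low colors.

Consider a link with high color $k$, movers $i,j$, and base $\vz$.  Cut every
color class of $\vz$ into {\em windows} of size $M^4$, and let $Z_i$ and $Z_j$
be the windows that contain $i$ and $j$.  The label of the link is
$(\vz,k,\{Z_i,Z_j\})$.

The link of a given edge, if it has one, is found with $M$ probes.  By (B1), a
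cluster has at most $M^8$ candidate links, one for each choice of movers in its
windows.  Each candidate is tested with $M$ probes.  Thus the cluster can be
listed and oriented at cost $M^{O(1)}$.

Fix $\vd$.  The loose edges satisfy
\begin{equation}
\label{eq:loose}
  \sum\nolimits_{k<\ell}2^{-k}\loose(\vd,k)
  \le\sum\nolimits_{k<\ell}2^{-k}\left(\frac{n_k}{M}+1\right)
  \le\frac WM+2.
\end{equation}

Next we count the labels of links that have $(\vd,k')$ as a low node.  In such
a link, let $i$ be the mover of the edge at $(\vd,k')$, let $j$ be the other
mover, and let $k=d_j\le k'-2m$ be the high color.  Define $I_j$ as the set of
bidders of color $k'$ in $\vd$ that are separated from $j$, in index order, by
fewer than $M$ bidders of color $k$ in $\vd$.  Since $i$ and $j$ share a block
at the high node, $i\in I_j$.  A bidder of color $k'$ belongs to $I_j$ for at
most $2M$ bidders $j$ of color $k$, so
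\[
  \sum\nolimits_{j:\,d_j=k}|I_j|\le2Mn_{k'}.
\]
Fix $j$ and one of the at most $\ell$ choices for its low color.  By (B2) this
determines $\vz$, and hence also $Z_j$.  The class of color $k'$ in $\vz$ is
the same as in $\vd$, except that it may also contain $j$.  So $I_j$ lies in a
run of at most $|I_j|+1$ consecutive members of this class.  Such a run meets
at most $|I_j|/M^4+2$ windows, which bounds the number of choices for $Z_i$.
Therefore
\[
  \cl(\vd,k')\le\sum\nolimits_{k\le k'-2m}
  \ell\left(\frac{2n_{k'}}{M^3}+2n_k\right).
\]
Multiply by $2^{-k'}$ and sum over $k'<\ell$.  Using
$\sum_{k'\ge k+2m}2^{-k'}=2\cdot2^{-k}/M^2$ and $\ell\le M/4$, we obtain
\begin{equation}
\label{eq:clusters}
  \sum\nolimits_{k'<\ell}2^{-k'}\cl(\vd,k')
  \le\frac{2\ell^2}{M^3}\,W+\frac{4\ell}{M^2}\,W\le\frac{2W}{M}.
\end{equation}
Lemma~\ref{lem:link} with \eqref{eq:loose} and \eqref{eq:clusters} gives the
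claim.
\end{proof}

In this proof every bidder of the high color may create new clusters at a low
node.  That is affordable only because the low color is worth so much less.
For short edges we must restrict which bidders can serve as partners.  Let $p$
be an odd prime and let $\Pi=\{(t,t^2):t\in\F_p\}\subset\F_p^2$.  The next
lemma is a standard consequence of the fact that $\Pi$ is a Sidon set
(cf.~\cite{C}).  We include its proof.

\begin{lemma}
\label{lem:sidon}
Let $s\in\F_p^2$ and $X\subseteq\F_p^2$.  If $s-x-y\notin\Pi$ for all distinct
$x,y\in X$, then $|X|\le2p^{3/2}$.
\end{lemma}

\begin{proof}
A nonzero vector equals $(t,t^2)-(t',t'^2)$ for at most one pair $(t,t')$,
because it determines both $t-t'\neq0$ and $t+t'$.  For $y\in\F_p^2$ let $r(y)$
be the number of $x\in X$ with $s-x-y\in\Pi$.  Then $\sum_yr(y)=p|X|$, so $r$
has mean $\mu=|X|/p$.  Two distinct elements of $X$ are counted together for at
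most one $y$, so $\sum_yr(y)(r(y)-1)\le|X|^2$.  It follows that
\[
  \sum\nolimits_y(r(y)-\mu)^2=\sum\nolimits_yr(y)^2-|X|^2\le p|X|.
\]
By hypothesis $r(y)\le1$ for $y\in X$.  If $\mu>1$, this gives
$|X|(\mu-1)^2\le p|X|$.  So in every case $\mu\le1+\sqrt p$, and
$|X|\le p+p^{3/2}$.
\end{proof}

\begin{lemma}
\label{lem:short}
If all edges are short and have low color at least $20m$, there is an
orientation of cost $M^{O(1)}$ with $\Def(\vd)\le(W_\ell(\vd)+1)/M$ for every
$\vd$.
\end{lemma}

\begin{proof}
Let $p$ be the least prime with $p\ge M^{10}$, so that $p\le2M^{10}$.  We
orient the edges of each pair of colors $k<k'$ separately.  Fix a pair that
occurs, and note that $k\ge18m$.

In any profile, cut the set of bidders whose color is $k$ or $k'$ into
{\em windows} of size $p^2$.  Recoloring bidders between $k$ and $k'$ does not
change the windows.  Fix an enumeration of $\F_p^2$, and let $\phi(i)$ be the
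element given by the position of $i$ in her window.  The {\em checksum} of a
window $Z$ in a profile $\vd$ is
\[
  \sigma_Z(\vd)=\sum\nolimits_{i\in Z:\,d_i=k}\phi(i).
\]
Call two edges with high node $(\vu,k)$ {\em compatible} if their movers $i,j$
lie in the same window $Z$ and
\[
  \sigma_Z(\vu)-\phi(i)-\phi(j)\in\Pi.
\]
The left side is $\sigma_Z(\vz)$, where $\vz$ is the base of the pair.  At each
high node and in each window, link compatible edges greedily, in lexicographic
order of the movers, until no two unlinked edges are compatible.  Label each
link by $(\vz,Z)$.

The link of an edge is found with $p^2$ probes, and by (B1) a cluster has at
most $p^4$ candidate links.  So the cost is $M^{O(1)}$.

Fix $\vd$ and one of its windows $Z$.  The loose edges with high node $(\vd,k)$
and mover in $Z$ are pairwise incompatible.  By Lemma~\ref{lem:sidon} with
$s=\sigma_Z(\vd)$, there are at most $2p^{3/2}$ of them.  Now consider a link
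in $Z$ that has $(\vd,k')$ as a low node.  By (B2), its base arises from $\vd$
by recoloring one bidder $j\in Z$ from $k$ to $k'$, and compatibility says that
$\sigma_Z(\vd)-\phi(j)\in\Pi$.  At most $p$ bidders $j\in Z$ satisfy this.  So
$Z$ accounts for at most $p$ clusters at $(\vd,k')$.

By Lemma~\ref{lem:link}, the pair $k<k'$ contributes to $\Def(\vd)$ at most
\[
  3p^{3/2}\,2^{-k}\left(\frac{n_k+n_{k'}}{p^2}+1\right)
  \le\frac{3M^2W}{\sqrt p}+\frac{3p^{3/2}}{M^{18}}
  \le\frac{3W+9}{M^3}.
\]
The first inequality uses $2^{-k}\le M^22^{-k'}$ and $2^{-k}\le M^{-18}$.
Summing over at most $\ell^2\le M^2/16$ pairs of colors completes the proof.
\end{proof}

\begin{lemma}
\label{lem:few}
For every integer $g\ge1$, an exchange graph on $\ell$ colors has an
orientation of cost $g\ell^g$ with $\Def(\vd)\le2^{\ell+1}W_\ell(\vd)/g+2$ for
every $\vd$.
\end{lemma}

\begin{proof}
In any profile, cut the set $U$ of bidders with color below $\ell$ into blocks
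of size $g$.  Recoloring members of $U$ with colors below $\ell$ does not
change the blocks.  Label an edge by the block $Z$ of its mover together with
the colors of all bidders outside $Z$.  Both ends of the edge give the same
label.  The edges with one label are found by probing at most $g\ell^g$ views,
and we give them their Euler orientation.

A profile meets at most $|U|/g+1$ labels, one for each of its blocks.  Each
label contributes at most $\sum_k2^{-k}\le2$ to its deficit.  The claim follows
from $|U|\le2^\ell W_\ell(\vd)$.
\end{proof}

To combine the three orientations, fix $L\ge1$ and a rational $\eps\in(0,1)$.
Set $L_1=L$.  For $s=1,2$, let $M_s$ be the least power of two that is at least
$16L_s/\eps$, and let $L_{s+1}=\min\{L_s,\,20\log M_s\}$.  Define
\[
  \Gamma(\vd)=\frac\eps4\sum_{s=1}^3\frac{W_{L_s}(\vd)}{L_s}
  \qquad\text{and}\qquad
  K=\frac{\log(4L)}{\eps}.
\]

\begin{theorem}
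\label{thm:orient}
Every exchange graph on $L$ colors has an orientation of cost $2^{K^{O(1)}}$
with $\Def(\vd)\le\Gamma(\vd)+\frac{13}2$ for every $\vd$.
\end{theorem}

\begin{proof}
For $s=1,2$, take the edges whose low color lies in $[L_{s+1},L_s)$.  If there
are any, then $L_{s+1}=20\log M_s$.  With $\ell=L_s$ and $M=M_s$, orient the
long ones by Lemma~\ref{lem:long} and the short ones by Lemma~\ref{lem:short}.
Their total deficit is at most
\[
  \frac{4W_{L_s}(\vd)+1}{M_s}+2
  \le\frac{\eps\,W_{L_s}(\vd)}{4L_s}+2+\frac1{16}.
\]
The remaining edges form an exchange graph on $L_3$ colors.  Orient it by
Lemma~\ref{lem:few} with $g=\lceil8L_32^{L_3}/\eps\rceil$.  Its deficit is at
most $\eps W_{L_3}(\vd)/(4L_3)+2$.  The three bounds sum to at most
$\Gamma(\vd)+\frac{13}2$.

For the cost, $\log M_1=O(K)$ and so $L_2=O(K)$.  Hence $M_2=O(K^2)$ and
$2^{L_3}\le M_2^{20}=K^{O(1)}$, which gives $g=K^{O(1)}$.  Each of the costs
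$M_1^{O(1)}$, $M_2^{O(1)}$, and $gL_3^{\,g}$ is therefore $2^{K^{O(1)}}$.
\end{proof}

\section{Bitwise Rounding of Strategies}
\label{sec:round}

We now turn any strategy into a deterministic one.  The loss $\Gamma(\vd)$ in
Theorem~\ref{thm:orient} may exceed the value of the given strategy.  However,
$\Gamma$ is itself the value of a strategy that ignores its view and uses total
probability $\frac34\eps$.  We can pay for the loss in advance by mixing in
these blind guesses.

\begin{definition}[rounded strategy]
\label{def:round}
Given a strategy $x$, let $T=\lceil\log(4L/\eps)\rceil$ and define strategies
$x^{(T)},\ldots,x^{(0)}$ as follows.
\begin{enumerate}
\item In each view and for each $k<L$, round
  \[
    (1-\eps)\,x_k+\frac{\eps}{4L}+\frac\eps4\sum\nolimits_{s:\,k<L_s}\frac1{L_s}
  \]
  down to a multiple of $2^{-T}$.  The results sum to at most $1$.  Add the
  missing probability to color $0$ and call the outcome $x^{(T)}$.
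\item For $t=T,\ldots,1$: in each view, list the colors $k$ for which
  $2^tx^{(t)}_k$ is odd, and pair them consecutively.  Orient the resulting
  exchange graph by Theorem~\ref{thm:orient}.  For each edge, move probability
  $2^{-t}$ within its view from the color of its tail to the color of its head.
  Call the outcome $x^{(t-1)}$.
\end{enumerate}
\end{definition}

By induction, in every view the entries of $x^{(t)}$ are nonnegative multiples
of $2^{-t}$ with sum $1$.  Indeed, for $t\ge1$ the number of odd multiples is
even, each of them is at least $2^{-t}$, and the step makes each of them even.
In particular $x^{(0)}$ is deterministic.

\begin{theorem}
\label{thm:round}
For every strategy $x$ and every profile $\vd$,
\[
  V_{x^{(0)}}(\vd)\ge(1-\eps)\,V_x(\vd)-\tfrac{13}2.
\]
The guess of $x^{(0)}$ in a given view can be computed deterministically with
$2^{K^{O(1)}}$ evaluations of $x$ and $n\,2^{K^{O(1)}}$ further arithmetic
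steps.
\end{theorem}

\begin{proof}
In step~1 the term $\eps/(4L)\ge2^{-T}$ covers the rounding error, so
\[
  V_{x^{(T)}}(\vd)\ge(1-\eps)\,V_x(\vd)+\Gamma(\vd).
\]
In round $t$, an edge with mover $i$ that leaves the node $(\vd,k)$ lowers the
entry $x_{d_i}(i,\vd_{-i})$ by $2^{-t}$, and an edge that enters the node
raises it by $2^{-t}$.  Nothing else affects the value on $\vd$.  Writing
$\Def_t$ for the deficit in round $t$,
\[
  V_{x^{(t-1)}}(\vd)=V_{x^{(t)}}(\vd)-2^{-t}\Def_t(\vd)
  \ge V_{x^{(t)}}(\vd)-2^{-t}\left(\Gamma(\vd)+\tfrac{13}2\right).
\]
The first claim follows because $\sum_{t=1}^T2^{-t}<1$.

Let $Q=2^{K^{O(1)}}$ be the cost in Theorem~\ref{thm:orient}.  To evaluate
$x^{(t-1)}$ in a view, we evaluate $x^{(t)}$ in that view and find the
directions of its at most $L$ edges.  Each probe is one evaluation of
$x^{(t)}$.  The recursion thus has depth $T=O(K)$ and branching at most $1+LQ$,
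and $(1+LQ)^T=2^{K^{O(1)}}$.
\end{proof}

\section{Derandomized Auction}
\label{sec:auction}

It remains to pass from the auction $\A$ to a strategy and back.  Let
$L=\lceil\log n\rceil$.  For an integer $H$, let color $k$ stand for the bid
$2^{H-k}$, and for $k<L$ define
\[
  x^H_k(i,\vd_{-i})=
  \frac{R_i\bigl(2^{H-k},\,(2^{H-d_j})_{j\ne i}\bigr)}{2^{H-k+1}},
\]
where the first argument of $R_i$ is the bid of $i$.  This is a version of the
guessing auction of \cite{AFGHIS}.

\begin{lemma}
\label{lem:guess}
For every $H$, $x^H$ is a strategy.  If $\rbids=(2^{H-d_i})_i$ for a profile
$\vd$, then $2^H\,V_{x^H}(\vd)\ge\frac12\A(\rbids)-\frac12\,2^H$.
\end{lemma}

\begin{proof}
The distribution of the price $P$ offered to bidder $i$ is fixed by the view.
For $0<P<\infty$, the sum of $P/2^{c+1}$ over all integers $c$ with $2^c\ge P$
is at most $1$.  Prices $0$ and $\infty$ produce no payment.  Taking
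expectations gives $\sum_kx^H_k\le1$.

By definition, $2^HV_{x^H}(\vd)=\frac12\sum_{i:\,d_i<L}R_i(\rbids)$.  The
bidders missing from this sum bid at most $2^{H-L}\le2^H/n$ each, so together
they pay at most $2^H$.
\end{proof}

\begin{definition}[deterministic auction $\D_\eps$]
Bidder $i$ is priced as follows.
\begin{enumerate}
\item Let $H_i=\max_{j\ne i}\lfloor\log b_j\rfloor$, and let
  $d_j=H_i-\lfloor\log b_j\rfloor$ for $j\ne i$.
\item Compute the guess $k$ that the rounding of $x^{H_i}$
  (Definition~\ref{def:round}) makes in the view $(i,\vd_{-i})$.
\item Offer the price $2^{H_i-k}$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:main}
For every randomized truthful auction $\A$ and every rational $\eps\in(0,1)$,
the auction $\D_\eps$ is deterministic and truthful, and for every bid vector
$\bids$,
\[
  \D_\eps(\bids)\ge\frac{1-\eps}{2}\,\A(\rbids)-8h.
\]
Each price is computed with $2^{\poly(1/\eps)}\,n^{o(1)}$ oracle calls and
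$2^{\poly(1/\eps)}\,n^{1+o(1)}$ arithmetic steps.
\end{theorem}

\begin{proof}
The price of bidder $i$ is a deterministic function of $\bids_{-i}$, so the
auction is truthful.

Let $H=\lfloor\log h\rfloor$ and $d_j=H-\lfloor\log b_j\rfloor$ for all $j$,
and let $y$ be the rounding of $x^H$.  All bidders but at most one have
$H_i=H$.  Such a bidder pays $2^{H-d_i}$ whenever $y$ guesses her color
correctly.  The exceptional bidder contributes at most $1$ to $V_y(\vd)$.  By
Theorem~\ref{thm:round} and Lemma~\ref{lem:guess},
\[
  \D_\eps(\bids)\ge2^H\bigl(V_y(\vd)-1\bigr)
  \ge(1-\eps)\,2^H\,V_{x^H}(\vd)-\tfrac{15}2\,2^H
  \ge\frac{1-\eps}2\,\A(\rbids)-8\cdot2^H,
\]
and $2^H\le h$.

One evaluation of $x^H$ takes $L$ oracle calls.  Since
$K\le\max\{\eps^{-2},\log^2(4L)\}$, the factor $2^{K^{O(1)}}$ of
Theorem~\ref{thm:round} is at most
$2^{\poly(1/\eps)}\cdot2^{\poly(\log\log n)}=2^{\poly(1/\eps)}\,n^{o(1)}$.
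\end{proof}

The proofs of Lemma~\ref{lem:guess} and Theorem~\ref{thm:main} remain valid if
each $R_i$ is replaced by a smaller nonnegative function, and $\A(\rbids)$ by
the sum of these functions.  An estimate of $R_i$ with error at most
$b_i/(2n)$ yields such a function within $b_i/n$ of $R_i$.  This lowers the sum
by at most $h$, so we obtain the following.

\begin{corollary}
\label{cor:main}
Suppose that the expected payments $R_i(\bids)$ of a randomized truthful
auction $\A$ can be estimated to within $b_i/(2n)$ in deterministic polynomial
time.  Then for every fixed $\eps>0$ there is a deterministic truthful auction
that runs in polynomial time and has revenue at least
$(\frac12-\eps)\A(\rbids)-9h$ on every bid vector $\bids$.
\end{corollary}

\end{document}
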